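\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\subjclass[2020]{46B20, 46B26}
\title[A short proof of Koszmider's concentration theorem]{A short proof of Koszmider's theorem on concentration in nonseparable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider constructed a strictly convex Banach space of density continuum in which every set of unit vectors of regular uncountable cardinality has a subset of the same cardinality and of diameter less than $1$. We derive this theorem from one elementary estimate. The space is spanned by the branches of the binary tree inside a renorming of $\ell_\infty$, and the estimate shows that each of its unit vectors is at distance less than $1/2$ from an explicit countable subset of $\ell_\infty$. The strengthening due to Guzm\'an, Hru\v s\'ak and Koszmider, in which the sphere is a countable union of sets of diameter less than $1$, is obtained at the same time.
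\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces and write $S_\X$ for the unit sphere of $\X$. The remaining notation is fixed in Section \ref{preliminaries}. For $r>0$, a subset of a Banach space is called
\begin{itemize}
\item $r$-concentrated, if all distances between its points are at most $r$,
\item $r$-separated, if all distances between its distinct points are at least $r$,
\item $(r+)$-separated, if all these distances exceed $r$,
\item equilateral, if all these distances are equal.
\end{itemize}

In infinite dimensions $S_\X$ always contains an infinite $(1+)$-separated set (Kottman \cite{kottman}), and even an infinite $(1+\varepsilon)$-separated set for some $\varepsilon>0$ (Elton and Odell \cite{elton-odell}). Uncountable $(1+)$-separated sets were found in the spheres of many nonseparable spaces, see \cite{hkr, kk, mv}. Koszmider showed that in general there need not even be an uncountable $1$-separated set:

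\begin{theorem}[{\cite[Theorem 1]{koszmider}}]\label{main}
There exists a strictly convex Banach space $\X$ of density continuum with the following property. If the cardinality $\kappa$ of $\Y\subseteq S_\X$ is regular and uncountable, then for some $\varepsilon>0$ the set $\Y$ has a $(1-\varepsilon)$-concentrated subset of cardinality $\kappa$.
\end{theorem}

The purpose of this note is to give a short and self-contained proof. We obtain Theorem \ref{main}, for all $\kappa$ of uncountable cofinality, from the following covering statement.

\begin{theorem}\label{cover}
There are a strictly convex Banach space $\E$ and a closed subspace $\X\subseteq\E$ of density continuum such that $S_\X$ is covered by countably many closed balls of $\E$, each of radius less than $1/2$.
\end{theorem}

Both theorems are deduced at the end of Section \ref{concentration} from Proposition \ref{half} and the routine Lemmas \ref{norm} and \ref{density}.

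As observed in \cite{koszmider}, a space as in Theorem \ref{main} has no uncountable Auerbach system and no uncountable equilateral set. Indeed, the vectors of an Auerbach system form a $1$-separated subset of the sphere. So do the nonzero points of an equilateral set, once it is scaled to have distances $1$ and translated to contain $0$. Other spaces without uncountable equilateral sets are given in \cite{kw} and, assuming the existence of a Suslin tree, in \cite{bmr}.

Let us compare our argument with the two earlier proofs known to us. Both concern a renorming of the Johnson--Lindenstrauss space \cite{jl} of an $\R$-embeddable almost disjoint family $\A$. In \cite{koszmider} a given set of vectors is thinned out repeatedly. The $\Delta$-system lemma and a combinatorial lemma on $\A$ produce a $(1+\varepsilon)$-concentrated subset for the supremum norm, and a separate reduction carries the result over to the sphere of the new norm. Guzm\'an, Hru\v s\'ak and Koszmider \cite[Theorem 1]{ghk} proved more, namely that the new sphere is a countable union of sets of diameter less than $1$. They attach a partial order to $\A$, prove that it is $\sigma$-centered, and translate this into decompositions of the spheres of the two norms \cite[Theorems 6(3) and 9(2)]{ghk}. Decompositions of this kind go back at least to Erd\H os and Preiss \cite{ep}, and are studied further in \cite{ramsey}.

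We claim no novelty for the example. It is a subspace of the Johnson--Lindenstrauss space of the classical almost disjoint family of branches of the binary tree, and the decisive idea of adding a weighted $\ell_2$-norm to the supremum norm of such a space is Koszmider's. Telling finitely many branches apart at a finite level is the standard device that corresponds here to $\R$-embeddability.

What we change is the quantity to be estimated. We do not compare two vectors of $\X$. Instead we bound the distance of a single vector from a fixed countable set $\D$ in the larger space $\E$:
$$\dist(f,\D)\leq \tfrac12\|f\|_\infty .$$
This inequality passes to limits, so it only has to be checked for finite combinations of branches, and for these a suitable point of $\D$ is given by a formula. Consequently the proof needs no $\Delta$-systems, no partial order and no passage from one sphere to another.

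\section{Preliminaries and terminology}\label{preliminaries}

\subsection{Notation}

Let $\N=\{0,1,2,\dots\}$. The binary tree $T$ is the set of all finite sequences of zeros and ones, and $2^\N$ is the set of all infinite ones. We write $|t|$ for the length of $t\in T$, and $s|n$ for the sequence of the first $n$ terms of a finite or infinite sequence $s$. The branch determined by $x\in 2^\N$ is the set $B_x=\{x|n: n\in\N\}$, and $e_x:T\to\{0,1\}$ is its characteristic function. A norm is strictly convex if two nonzero vectors satisfying $\|f+g\|=\|f\|+\|g\|$ must be positive multiples of each other.

\subsection{The renorming $\E$ of $\ell_\infty(T)$}

For a bounded function $f:T\to\R$ put
$$\|f\|_2=\Big(\sum_{t\in T}8^{-|t|}f(t)^2\Big)^{1/2},
\qquad \|f\|=\|f\|_\infty+\|f\|_2 .$$
The $2^k$ sequences of length $k$ have total weight $4^{-k}$. Hence $\|f\|_2\leq 2\|f\|_\infty$ and, as $\sum_{k>n}4^{-k}\leq 4^{-n}$,
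\begin{equation}\label{tail}
\|f\|\leq(1+2^{-n})\|f\|_\infty\quad\text{if $f(t)=0$ whenever $|t|\leq n$.}
\end{equation}
Let $\E=(\ell_\infty(T),\|\ \|)$. Distances and balls refer to this norm unless we say otherwise.

\begin{lemma}\label{norm}
$\E$ is a strictly convex Banach space.
\end{lemma}

\begin{proof}
The norm is complete because it is equivalent to $\|\ \|_\infty$. Suppose that $f,g\neq0$ and $\|f+g\|=\|f\|+\|g\|$. Both summands of the norm satisfy the triangle inequality, so $\|f+g\|_2=\|f\|_2+\|g\|_2$. Since $\|\ \|_2$ is a norm given by an inner product, $f$ is a positive multiple of $g$.
\end{proof}

\subsection{The Banach space $\X$}

Let $\X$ be the closed linear span of $\{e_x: x\in 2^\N\}$ in $\E$.

\begin{lemma}\label{density}
The density of $\X$ is continuum.
\end{lemma}

\begin{proof}
The vectors $e_x$ form a $1$-separated set of cardinality continuum, and $\E$ has only continuum many elements because $T$ is countable.
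\end{proof}

\section{Concentration in the sphere of the space spanned by the branches}\label{concentration}

\begin{definition}
Let $\D$ be the set of all functions $d:T\to\Q$ for which there is $m\in\N$ such that $d(t)=d(t|m)$ whenever $|t|>m$.
\end{definition}

Such a function is determined by $m$ and finitely many rational values, so $\D$ is a countable subset of $\E$.

\begin{proposition}\label{half}
For every $f\in\X$ we have $\dist(f,\D)\leq\frac12\|f\|_\infty$.
\end{proposition}

\begin{proof}
Both sides are continuous functions of $f\in\E$. So we may assume that
$$f=q_1e_{x_1}+\dots+q_ke_{x_k},$$
where $q_1,\dots,q_k$ are rational and $x_1,\dots,x_k\in2^\N$ are distinct. Take any $n$ so large that $x_1|n,\dots,x_k|n$ are distinct. Then
\begin{equation}\label{two}
f(t)\in\{0,\ f(t|n)\}\quad\text{whenever $|t|>n$.}
\end{equation}
Indeed, if $t$ lies on none of the branches $B_{x_i}$, then $f(t)=0$. If $t\in B_{x_i}$, then $B_{x_i}$ is the only one of these branches containing $t|n$, hence also the only one containing $t$, and $f(t)=q_i=f(t|n)$.

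We approximate $f(t)$ by the midpoint of its two possible values:
$$d_n(t)=
\begin{cases}
f(t) & \text{if $|t|\leq n$,}\\[2pt]
\frac12 f(t|n) & \text{if $|t|>n$.}
\end{cases}$$
Then $d_n\in\D$, as witnessed by $m=n+1$. The difference $f(t)-d_n(t)$ is zero for $|t|\leq n$, and by \eqref{two} it equals $\pm\frac12f(t|n)$ for $|t|>n$. Therefore \eqref{tail} gives
$$\dist(f,\D)\leq\|f-d_n\|\leq(1+2^{-n})\cdot\tfrac12\|f\|_\infty .$$
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cover}]
By Lemmas \ref{norm} and \ref{density}, $\E$ and $\X$ are strictly convex Banach spaces and $\X$ has density continuum. If $f\in S_\X$, then $\|f\|_\infty=1-\|f\|_2<1$, so $\dist(f,\D)<1/2$ by Proposition \ref{half}. Thus $S_\X$ is covered by the countably many closed balls with centres in $\D$ and rational radii $r\in(0,1/2)$. This proves Theorem \ref{cover}.

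If the cardinality $\kappa$ of $\Y\subseteq S_\X$ has uncountable cofinality, in particular if it is regular and uncountable, then one of these balls contains $\kappa$ points of $\Y$. If $r$ is its radius, these points form a $(1-\varepsilon)$-concentrated set for $\varepsilon=1-2r>0$. This proves Theorem \ref{main}.
\end{proof}

\section{Final remarks}

\begin{remark}
The larger space in Theorem \ref{cover} cannot be dispensed with. Countably many centres taken from $\X$ would lie in a proper closed subspace of $\X$, and the Riesz lemma would give a unit vector of $\X$ at distance more than $1/2$ from all of them. The constant $1/2$ cannot be lowered either. Applied transfinitely, the same lemma yields an uncountable $\theta$-separated subset of $S_\X$ for every $\theta\in(0,1)$, and a ball of radius less than $\theta/2$ contains at most one of its points.
\end{remark}

\begin{remark}
Theorem \ref{cover} shows at once that $S_\X$ is a countable union of sets of diameter less than $1$, which is \cite[Theorem 1]{ghk}. Conversely, every such decomposition of a sphere gives a covering by balls of radii less than $1/2$ in some larger space. To see this, embed the space isometrically in some $\ell_\infty(\Gamma)$. There a set of diameter $2r$ lies in the closed ball of radius $r$ around the midpoint of its pointwise infimum and supremum. This classical property of the supremum norm (cf.\ \cite{ap}) is what suggests the formula for $d_n$.
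\end{remark}

\begin{remark}
Proposition \ref{half} also holds on the whole Johnson--Lindenstrauss space $\X_\A$ of the family $\A=\{B_x:x\in2^\N\}$, that is, on the closure of $\X+c_0(T)$. In the proof one adds to $f$ a finitely supported function $g:T\to\Q$ and requires in addition that $g(t)=0$ for $|t|\geq n$. Then \eqref{two} remains true and the rest is unchanged. In particular, for every $\varepsilon>0$ the unit sphere of $(\X_\A,\|\ \|_\infty)$ is covered by the countably many balls of radius $(1+\varepsilon)/2$ with centres in $\D$. This recovers the $(1+\varepsilon)$-concentration for the supremum norm stated in \cite[Theorem 4]{koszmider}.
\end{remark}

\end{document}
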